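# A short proof of the Brenti–Sentinelli product formulas for odd and even major indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenti and Sentinelli proved that the generating functions of the odd and even major indices on the Weyl groups of types A, B and D, twisted by a one-dimensional character, factor explicitly. We obtain all these formulas by substitution in one stronger identity. Its proof consists of sorting adjacent pairs of entries and inspecting the eight signed permutations of two letters.

## 1. Known results and what is new

The sign-twisted distribution of the major index on $S_n$ has a product formula, due to Gessel and Simion (see [11]). Adin, Gessel and Roichman [1] found the analogues in type B, and Biagioli [2] found the analogue in type D.

Brenti and Sentinelli [4] introduced odd and even versions of these major indices. Their main theorem is that every resulting character-twisted generating function is an explicit product. It consists of Theorems 3.1, 4.1, 4.2 and 4.14 and Corollaries 4.10–4.12 of [4], and it is refined in Theorems 4.8 and 4.9. All numbering refers to the arXiv version.

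The proof in [4] is the only one I know of. It treats the characters separately.

- Type A and the trivial character of type B are handled by inductions on $n$. Type D needs a further case analysis.
- The alternating character needs three sign-reversing involutions, a bijection for "signed domino permutations", and a computation in eight cases (Proposition 4.3 to Theorem 4.8).
- The character $(-1)^{\operatorname{neg}}$ needs a fourth involution.

Most of the even versions are left to the reader as analogous. In related work, Eu, Lin and Lo [8] prove signed identities for the full flag statistics, also by involutions. The papers [6, 9] give exponential generating functions for the numbers of odd and even descents.

**What is new.** Theorem 1 below is a single identity that covers all three types, all the characters and both parities. Its proof uses no sign-reversing involution, no recurrence for the generating functions, and no case distinction on $n$. The only enumerative input is
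$$\sum_{\pi\in S_n}q^{\operatorname{inv}\pi}=[n]_q!:=\prod_{k=1}^n[k]_q,\qquad [k]_q=1+q+\dots+q^{k-1}.\tag{1}$$
This holds because inserting $k$ into a permutation of $1,\dots,k-1$ creates $0,1,\dots,k-1$ new inversions, according to the place chosen.

The result is also stronger than that of [4]. In types B and D the sign is replaced by an indeterminate $q$, and each counted descent and each negative position has its own variable.

Sections 2 and 3 contain the whole proof of the main theorem. Section 4 derives the refinements. Section 5 proves the one remaining theorem of [4], a parabolic extension of an identity of Wachs. No result of [4] is used.

**Credit.** The sorting step is the standard parabolic factorization [3, Proposition 2.4.4], in the case of commuting generators. The description of the characters through $\operatorname{inv}|\sigma|$ is classical; see [1, 8]. Separate variables for the negative positions are used, for example, in [7, 8].

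## 2. The identity

Let $[n]=\{1,\dots,n\}$. An element of $B_n$ is a word $\sigma=\sigma(1)\cdots\sigma(n)$ of integers whose absolute values form a permutation $|\sigma|\in S_n$. With $\sigma(0)=0$, put
$$\operatorname{Des}\sigma=\{0\le i<n:\sigma(i)>\sigma(i+1)\},\qquad \operatorname{Neg}\sigma=\{k\in[n]:\sigma(k)<0\},$$
and let $\operatorname{neg}\sigma=|\operatorname{Neg}\sigma|$. The subgroup $S_n$ is defined by $\operatorname{neg}\sigma=0$, and the subgroup $D_n$ by $\operatorname{neg}\sigma$ being even. For a set $A$ of indices, write $t_A=\prod_{i\in A}t_i$ and $u_A=\prod_{i\in A}u_i$.

Let $J\subseteq[n-1]$ contain no two consecutive integers, and let $m=|J|$. The pairs of positions $\{i,i+1\}$ with $i\in J$ are disjoint, and we call them *dominoes*. Let $R\subseteq[n]$ be the set of positions that they leave uncovered.

**Theorem 1.** *We have*
$$\sum_{\sigma\in B_n}q^{\operatorname{inv}|\sigma|}\,t_{J\cap\operatorname{Des}\sigma}\,u_{\operatorname{Neg}\sigma}
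=C(q)\prod_{k\in R}(1+u_k)\prod_{i\in J}P_q(t_i,u_i,u_{i+1}),\tag{2}$$
*where $C(q)$ is the polynomial $[n]_q!/(1+q)^m$ and*
$$P_q(t,u,v)=(1+u)(1+tv)+q\,(t+u)(1+v).$$

*Proof.* Call $\pi\in S_n$ *sorted* if $\pi(i)<\pi(i+1)$ for all $i\in J$. Each $\sigma\in B_n$ arises exactly once by choosing a sorted $\pi$, swapping the two entries in some of the dominoes, and then choosing a sign at every position. Each swap adds exactly one inversion. So the term of $\sigma$ in (2) is $q^{\operatorname{inv}\pi}$ times one factor for each uncovered position and one for each domino, and these factors are chosen independently.

An uncovered position $k$ contributes $1+u_k$ in total. Consider a domino $\{i,i+1\}$ on which $\pi$ has entries $a<b$, and write $(t,u,v)=(t_i,u_i,u_{i+1})$.

- Unswapped, it reads $(\pm a,\pm b)$. This is a descent exactly when the second entry is negative, so these four choices contribute $(1+u)(1+tv)$.
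- Swapped, it reads $(\pm b,\pm a)$. This is a descent exactly when the first entry is positive, so these four choices contribute $q(t+u)(1+v)$.

These contributions do not depend on $\pi$. Hence (2) holds with $C(q)=\sum_{\pi\text{ sorted}}q^{\operatorname{inv}\pi}$. Setting every $t_i=1$ and every $u_k=0$, and using (1), gives $[n]_q!=C(q)(1+q)^m$. ∎

We record the special values that we need. Expanding the definition of $P_q$ gives
$$\begin{aligned}
P_1(t,u,1)&=1+3u+3t+tu, &\qquad P_1(t,u,-1)&=(1-t)(1+u),\\
P_{-1}(t,u,v)&=(1-t)(1-uv), & P_q(t,u,0)&=1+(1+q)u+qt.
\end{aligned}\tag{3}$$
Since $[2k]_q=(1+q)[k]_{q^2}$ and $[2k-1]_{-1}=1$, we also have
$$[a]_q!=(1+q)^{\lfloor a/2\rfloor}g_a(q),\quad\text{where $g_a$ is a polynomial with } g_a(-1)=\lfloor a/2\rfloor!.\tag{4}$$
Thus $C(-1)=m!$ if $m=\lfloor n/2\rfloor$, and $C(-1)=0$ if $m<\lfloor n/2\rfloor$.

## 3. The Brenti–Sentinelli theorem

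### The statistics

We treat the two parities together. In the *odd case*, put $e=0$ and call the odd integers *marked*. In the *even case*, put $e=1$ and call the even integers, including $0$, *marked*.

Let $\operatorname{des}^*\sigma$ and $\operatorname{neg}^*\sigma$ count the marked elements of $\operatorname{Des}\sigma$ and of $\operatorname{Neg}\sigma$. Put
$$\operatorname{maj}^*\sigma=\sum_{\text{marked }i\in\operatorname{Des}\sigma}\lceil i/2\rceil,\qquad
\operatorname{fmaj}^*\sigma=2\operatorname{maj}^*\sigma+\operatorname{neg}^*\sigma.$$
In [4] these four statistics are called odes, oneg, omaj, ofmaj in the odd case, and edes, eneg, emaj, efmaj in the even case. Define
$$w(\sigma)=x^{\operatorname{fmaj}^*\sigma}\,y^{\operatorname{des}^*\sigma}\,z^{\operatorname{neg}^*\sigma}.$$
The type D statistics of [4], such as oDmaj and eDmaj, are by definition the same statistics evaluated at
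$$\sigma^+=\sigma(1)\cdots\sigma(n-1)\,|\sigma(n)|.$$

Write
$$n=e+2m+r,\qquad r\in\{0,1\}.$$
So $m=\lfloor n/2\rfloor$ in the odd case and $m=\lfloor(n-1)/2\rfloor$ in the even case. As before, $C(q)=[n]_q!/(1+q)^m$.

**Theorem 2.** *Let $q$ and $s$ be indeterminates. For $n\ge1$,*
$$\sum_{\sigma\in S_n}q^{\operatorname{inv}\sigma}x^{\operatorname{maj}^*\sigma}y^{\operatorname{des}^*\sigma}=C(q)\prod_{j=1}^m(1+qyx^j),\tag{A}$$
$$\sum_{\sigma\in B_n}q^{\operatorname{inv}|\sigma|}s^{\operatorname{neg}\sigma}w(\sigma)=C(q)\,(1+sy)^e(1+sxz)^r\prod_{j=1}^mP_q(yx^{2j},sxz,s).\tag{B}$$
*For $n\ge2$,*
$$\sum_{\sigma\in D_n}q^{\operatorname{inv}|\sigma|}w(\sigma^+)=C(q)\,(1+y)^e\,P_q(yx^{2m},xz,0)^{1-r}\prod_{j=1}^{m+r-1}P_q(yx^{2j},xz,1).\tag{D}$$

*Proof.* In Theorem 1, let $J$ be the set of marked elements of $[n-1]$. For $1\le j\le m$, the $j$-th domino is $\{2j-1+e,\,2j+e\}$. Its first position is marked and its second is not, and a descent in it adds $j$ to $\operatorname{maj}^*$. The uncovered positions are the unmarked position $1$ if $e=1$, and the marked position $n$ if $r=1$.

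For (A), put $t_{2j-1+e}=yx^j$ and every $u_k=0$.

For (B), note that the only possible marked descent outside $J$ is $0$, in the even case. We have $0\in\operatorname{Des}\sigma$ exactly when $1\in\operatorname{Neg}\sigma$. Therefore the substitution
$$t_{2j-1+e}=yx^{2j},\qquad
u_k=\begin{cases}sxz&\text{if $k$ is marked},\\ sy&\text{if $k=1$ and $e=1$},\\ s&\text{otherwise}\end{cases}$$
turns (2) into (B).

For (D), note that the last sign of an element of $D_n$ is determined by the other signs. So $\sigma\mapsto\sigma^+$ is a bijection from $D_n$ onto $\{\tau\in B_n:\tau(n)>0\}$, and it preserves $|\sigma|$. We therefore use the same substitution with $s=1$, except that $u_n=0$. If $r=1$, the factor $1+u_n$ becomes $1$. If $r=0$, the factor of the last domino becomes $P_q(yx^{2m},xz,0)$. ∎

### The characters

Let $\ell$ be the Coxeter length in the group under consideration. The Coxeter generators are reflections, so in each of $S_n$, $B_n$ and $D_n$ the sign $(-1)^{\ell(\sigma)}$ is the determinant of the signed permutation matrix of $\sigma$. That is,
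$$(-1)^{\ell(\sigma)}=(-1)^{\operatorname{inv}|\sigma|}(-1)^{\operatorname{neg}\sigma}.\tag{5}$$
The one-dimensional characters of $B_n$ are $1$, $(-1)^{\operatorname{neg}}$, $(-1)^\ell$ and $(-1)^{\ell+\operatorname{neg}}$. Those of $S_n$, and of $D_n$ for $n\ge3$, are $1$ and $(-1)^\ell$; see [10]. By (5), each of them is $q^{\operatorname{inv}|\sigma|}s^{\operatorname{neg}\sigma}$ for some $q,s\in\{1,-1\}$.

Formula (A) is [4, Theorem 3.1]. To display the other formulas, put
$$c_+=C(1)=\frac{n!}{2^m},\qquad c_-=C(-1)=\begin{cases}0&\text{if }e=r=1,\\ m!&\text{otherwise,}\end{cases}$$
$$T_k=\prod_{j=1}^k\bigl(1+3xz+3yx^{2j}+yzx^{2j+1}\bigr),\qquad U=\prod_{j=1}^m(1-yx^{2j}).$$
Inserting (3) in (B) and (D) gives the following values of $\sum_{\sigma\in B_n}\chi(\sigma)w(\sigma)$ and $\sum_{\sigma\in D_n}\chi(\sigma)w(\sigma^+)$. Each row contains both the odd formula ($e=0$) and the even formula ($e=1$).

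| Group | $\chi$ | $(q,s)$ | Generating function | In [4] |
|---|---|---|---|---|
| $B_n$ | $1$ | $(1,1)$ | $c_+(1+y)^e(1+xz)^r\,T_m$ | Thm 4.1 |
| $B_n$ | $(-1)^{\operatorname{neg}}$ | $(1,-1)$ | $c_+(1-y)^e(1-xz)^{m+r}\,U$ | Thm 4.14 |
| $B_n$ | $(-1)^\ell$ | $(-1,-1)$ | $c_-(1-y)^e(1-xz)^{m+r}\,U$ | Cor. 4.10 |
| $B_n$ | $(-1)^{\ell+\operatorname{neg}}$ | $(-1,1)$ | $c_-(1+y)^e(1+xz)^r(1-xz)^m\,U$ | Cor. 4.12 |
| $D_n$ | $1$ | $(1,1)$ | $c_+(1+y)^e(1+2xz+yx^{2m})^{1-r}\,T_{m+r-1}$ | Thm 4.2 |
| $D_n$ | $(-1)^\ell$ | $(-1,1)$ | $c_-(1+y)^e(1-xz)^{m+r-1}\,U$ | Cor. 4.11 |

This completes the proof of the main theorem of [4].

**A misprint.** For the even statistics and odd $n$, Theorem 4.2 in the arXiv version of [4] prints the factor $1+2zx+yx^n$. The correct factor is $1+2zx+yx^{n-1}$, as in the table. For example, when $n=3$, a descent of $\sigma^+$ at $2$ forces $\sigma(2)>0$. Hence $\operatorname{eDmaj}\le2$, and $x^3$ cannot occur.

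## 4. The refined formulas

Theorems 4.8 and 4.9 of [4] split the alternating sum over $B_n$ into four parts, according to the sign of $\sigma(n)$ and the parity of $\operatorname{neg}\sigma$. In [4] they are the route to three rows of the table above. We did not need them, but they follow from one more substitution.

**Corollary 3.** *Let $n\ge2$, and put*
$$f(\sigma)=(-1)^{\ell(\sigma)}x^{\operatorname{maj}^*\sigma}y^{\operatorname{des}^*\sigma}z_1^{\operatorname{oneg}\sigma}z_2^{\operatorname{eneg}\sigma},\qquad
G=c_-(1-z_1z_2)^{m+r-1}\prod_{j=1}^m(1-yx^j).$$
*The sums of $f$ over the four parts of $B_n$ are as follows.*

| | $\sigma(n)>0$, neg even | $\sigma(n)>0$, neg odd | $\sigma(n)<0$, neg even | $\sigma(n)<0$, neg odd |
|---|---|---|---|---|
| odd case, $n$ even | $G$ | $0$ | $-z_1z_2G$ | $0$ |
| odd case, $n$ odd | $G$ | $0$ | $0$ | $-z_1G$ |
| even case | $G$ | $-yz_1G$ | $-z_1z_2G$ | $yz_1^2z_2G$ |

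*Proof.* Take $J$ as in the proof of Theorem 2. In (2) put $q=-1$ and $t_{2j-1+e}=yx^j$. Put $u_k=-z_1$ for odd $k$ and $u_k=-z_2$ for even $k$, and then multiply $u_1$ by $y^e$ and $u_n$ by a new variable $h$. By (5) and the value $P_{-1}(t,u,v)=(1-t)(1-uv)$, we get
$$\sum_{\sigma(n)>0}f(\sigma)+h\sum_{\sigma(n)<0}f(\sigma)=G\,(1-yz_1)^e\,(1-hz_1z_2^{1-r}).$$
(If $e=r=1$, both sides vanish because $c_-=0$.) The total degree of $f(\sigma)$ in $z_1,z_2$ is $\operatorname{neg}\sigma$, and every monomial of $G$ has even total degree in $z_1,z_2$. Separating the terms by the power of $h$ and by the parity of this degree gives the table. ∎

The first two rows are [4, Theorem 4.8], and the third is [4, Theorem 4.9].

## 5. The parabolic Wachs identity

The remaining theorem of [4], Theorem 3.8, extends an identity of Wachs [11] and is logically separate from the product formulas. It too follows from sorting and (4). Specializing an inversion enumerator at $q=-1$ in this way goes back to Désarménien and Foata [5].

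**Proposition 4.** *For $m\ge1$,*
$$\sum_{\sigma\in S_{2m}}(-1)^{\operatorname{inv}\sigma}\,t_{\operatorname{Des}\sigma}=\prod_{j=1}^m(1-t_{2j-1})\sum_{\tau\in S_m}\ \prod_{j\in\operatorname{Des}\tau}t_{2j}.$$

*Proof.* Cutting $[n]$ after each element of a set $K\subseteq[n-1]$ gives intervals of sizes $a_1,\dots,a_k$. Rearranging the entries within an interval changes only the inversions within that interval. Sorting each interval and using (1) therefore gives the classical formula
$$\alpha_n(K;q):=\sum_{\pi\in S_n,\ \operatorname{Des}\pi\subseteq K}q^{\operatorname{inv}\pi}=\frac{[n]_q!}{[a_1]_q!\cdots[a_k]_q!}.$$
By (4), $\alpha_{2m}(K;-1)=0$ unless every $a_i$ is even, that is, unless $K=2L$ for some $L\subseteq[m-1]$. In that case it equals $m!/\prod_i(a_i/2)!=\alpha_m(L;1)$.

For $A\subseteq[n-1]$ we have $t_A=\sum_{A\subseteq K\subseteq[n-1]}t_K\prod_{i\in[n-1]\setminus K}(1-t_i)$. Hence
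$$\sum_{\sigma\in S_n}q^{\operatorname{inv}\sigma}t_{\operatorname{Des}\sigma}=\sum_{K\subseteq[n-1]}\alpha_n(K;q)\,t_K\prod_{i\in[n-1]\setminus K}(1-t_i).\tag{6}$$
Take $(n,q)=(2m,-1)$. Only the terms with $K=2L$ survive, and each contains the factor $\prod_{j=1}^m(1-t_{2j-1})$. What remains is the right side of (6) for $(n,q)=(m,1)$, in the variables $t_2,t_4,\dots,t_{2m-2}$. ∎

Given $I\subseteq[2m-1]$, put $t_i=0$ for $i\in I$. For the other indices put $t_{2j-1}=x_1q_1^j$ and $t_{2j}=x_2q_2^j$. Proposition 4 becomes
$$\sum_{\substack{\sigma\in S_{2m}\\ I\cap\operatorname{Des}\sigma=\varnothing}}(-1)^{\ell(\sigma)}q_1^{\operatorname{omaj}\sigma}q_2^{\operatorname{emaj}\sigma}x_1^{\operatorname{odes}\sigma}x_2^{\operatorname{edes}\sigma}
=\prod_{\substack{j\in[m]\\ 2j-1\notin I}}(1-x_1q_1^j)\sum_{\substack{\tau\in S_m\\ I\cap2\operatorname{Des}\tau=\varnothing}}q_2^{\operatorname{maj}\tau}x_2^{\operatorname{des}\tau},$$
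where $\operatorname{maj}\tau$ and $\operatorname{des}\tau$ are the sum and the number of the elements of $\operatorname{Des}\tau$. This is [4, Theorem 3.8].

## References

1. R. M. Adin, I. M. Gessel and Y. Roichman, *Signed Mahonians*, J. Combin. Theory Ser. A 109 (2005), 25–43.
2. R. Biagioli, *Signed Mahonian polynomials for classical Weyl groups*, European J. Combin. 27 (2006), 207–217.
3. A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.
4. F. Brenti and P. Sentinelli, *Odd and even major indices and one-dimensional characters for classical Weyl groups*, Ann. Comb. 24 (2020), 809–835; arXiv:2008.02383.
5. J. Désarménien and D. Foata, *The signed Eulerian numbers*, Discrete Math. 99 (1992), 49–58.
6. H. K. Dey, U. Shankar and S. Sivasubramanian, *q-Enumeration of type B and type D Eulerian polynomials based on parity of descents*, Enumer. Comb. Appl. 4:1 (2024), Article S2R3.
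7. S. Elizalde and Y. Roichman, *Signed arc permutations*, arXiv:1402.0211.
8. S.-P. Eu, Z. Lin and Y.-H. Lo, *Signed Euler–Mahonian identities*, arXiv:2007.13176.
9. Q. Pan and J. Zeng, *Enumeration of permutations by the parity of descent positions*, arXiv:2209.15302.
10. V. Reiner, *Descents and one-dimensional characters for classical Weyl groups*, Discrete Math. 140 (1995), 129–140.
11. M. L. Wachs, *An involution for signed Eulerian numbers*, Discrete Math. 99 (1992), 59–62.
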